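\documentclass[journal, letterpaper]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\T}{\mathrm{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vth}{\boldsymbol{\theta}}
\newcommand{\pp}{p_p}
\newcommand{\qp}{q_p}
\newcommand{\pf}{p_{\!f}}
\newcommand{\qf}{q_{\!f}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\SH}{\mathrm{SH}}

\begin{document}
\title{Fisher Information in Dual Sampling:\\ A Short Proof of Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
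\maketitle

\begin{abstract}
Routers must estimate the flow size distribution from a small fraction of their
packets. Dual Sampling (DS) can spend a given packet budget on many thinly sampled
flows or on a few well sampled ones, with flow sampling (FS) as the extreme case.
Tune and Veitch proved that the Cram\'er-Rao bound for the proportion of flows of each
size $j\ge2$ falls as DS moves toward FS, and found exactly when this is true for
$j=1$. We give a short, self-contained proof of their full theorem. Conditioning on
the last packet of a flow yields one identity from which every case can be read,
without the matrix inversion lemma, derivatives or convexity. The same proof settles
the question for every linear function of the distribution. We also show that Sample
and Hold has the same Fisher information as a member of the DS family, and deduce how
it compares with FS and DS.
\end{abstract}

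\section{Introduction}
\label{sec:intro}

The \emph{size} of a flow is its packet count, and the distribution of sizes on a link
is among the first things an operator would like to measure. At high speed only a
sample of the traffic can be recorded, and the way it is drawn largely decides how
much can be learned.

Duffield et~al.~\cite{Duffield05} studied estimation from independently sampled
packets, which reveal little about small flows. Hohn and Veitch~\cite{Hohn06} showed
how much better it is to retain flows whole, that is to use \emph{flow sampling} (FS).
Ribeiro et~al.~\cite{Ribeiro06} brought Fisher information to the problem and used it
to measure the value of TCP sequence numbers. Tune and Veitch~\cite{TV08,TV11} then
joined these threads in \emph{Dual Sampling} (DS), a family which runs from packet
sampling assisted by protocol information at one end to FS at the other.

Their main theorem on DS \cite[Theorem~19]{TV11} concerns a fixed packet
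budget.\footnote{Theorem and section numbers for \cite{TV11} are those of the arXiv
version.} It says that the Cram\'er-Rao lower bound (CRLB) for each flow size decreases
as FS is approached, subject to a necessary and sufficient condition at size one. Their
proof applies the matrix inversion lemma to the Fisher information, specializes the
result, inverts the sampling matrix, and obtains separate expressions for the first,
middle and last diagonal elements. Each is then differentiated, and the first also
needs a convexity property whose verification is left to the reader. We know of no
simpler derivation in later work, which has moved on to topics such as
sketching~\cite{VT15}.

Our main contribution is a proof which needs none of these calculations. We write the
CRLB as the variance of one random variable, and find that variance by asking whether
the last packet of the flow was sampled. The gap between DS and FS then appears as a
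multiple of $x\,g(x)$, where $x$ is the probability of dropping a packet and $g$ is
visibly increasing. The sign of $g(0)$ decides every case. Since nothing in the
argument is special to a single flow size, it also gives an exact criterion for any
linear function of the distribution. A second contribution is a short treatment of
\emph{Sample and Hold} (SH)~\cite{Estan03} by the same formula.

The ingredients have precedents. Lemma~\ref{lem:var} is an instance of the classical
equality case of the Cram\'er-Rao inequality~\cite{Lehmann98}, and takes the place of
\cite[Proposition~2 and Corollary~3]{TV11}. The random variable we use is, apart from
its value at size one, the unbiased estimator found for SH by Cohen
et~al.~\cite{Cohen14} (see \cite[eq.~(5)]{Cohen15}). Related inversions appear in
\cite{Clegg07,Wang13}, and for DS in \cite[Section~VII-B]{TV11}. Tune and Veitch also
noticed the resemblance between SH and DS, and expanded a quadratic form for SH in
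squared differences \cite[Appendix~D-A]{TV11}. None of these results is assumed below.

Section~\ref{sec:framework} sets up the model and turns the CRLB into a variance.
Section~\ref{sec:methods} evaluates it for each method. Section~\ref{sec:compare}
proves the theorem and draws its consequences, and Section~\ref{sec:conc} concludes.

\section{The Sampling Framework}
\label{sec:framework}

We work in the unconditional framework of \cite{TV11}, where the loss of a flow counts
as an observation. Below, $\one$ is the all-ones vector in $\mathbb{R}^W$ and $\ve_j$
is the $j$-th coordinate vector.

\subsection{The Flow Model}

A typical flow has size $K\in\{1,\ldots,W\}$, with $\Pr(K=k)=\theta_k>0$ and mean
$D=\E[K]$. A sampling method reports a flow of size $k$ as having size
$j\in\{0,\ldots,W\}$ with probability $b_{jk}$, where $j=0$ means that the flow is
lost. Outcome $j$ therefore has probability $d_j=\sum_k b_{jk}\theta_k$.

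\subsection{The Fisher Information and CRLB}

One flow carries the Fisher information matrix $\bJ$ given by
\begin{equation}
  (\bJ)_{ik}=\sum_{j:\,d_j>0}\frac{b_{ji}b_{jk}}{d_j}.
  \label{eq:J}
\end{equation}
For $\va\in\mathbb{R}^W$ define
\[
  V(\va)=\va^\T\bJ^{-1}\va-(\va^\T\vth)^2 .
\]
This is the CRLB for $\va^\T\vth$ under the constraint $\sum_k\theta_k=1$
\cite{Gorman90}, \cite[Section~II-G]{TV11}, although our proofs use only the
definition. Since $V(\ve_j)=(\bJ^{-1})_{jj}-\theta_j^2$, ranking methods by $V(\ve_j)$
is the same as ranking them by $(\bJ^{-1})_{jj}$.

\subsection{The CRLB as a Variance}
\label{ssec:var}

Consider a method which assigns the flow a random size $L\in\{1,\ldots,K\}$ and then,
independently of $(K,L)$, reports $L$ with probability $\pf>0$ and loses the flow with
probability $\qf=1-\pf$. Let $A_{jk}=\Pr(L=j\,|\,K=k)$, and assume that every
$A_{kk}>0$. The triangular matrix $\bA$ is then invertible, and $\bA^\T\one=\one$. Let
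$\bPi$ be the diagonal matrix holding the distribution $\bA\vth$ of $L$, whose entries
are positive. Definition (\ref{eq:J}) reads
\begin{equation}
  \bJ=\qf\one\one^\T+\pf\,\bA^\T\bPi^{-1}\bA ,
  \label{eq:JA}
\end{equation}
so $\bJ$ is positive definite.

\smallskip
\begin{lem}
If $\vt\in\mathbb{R}^W$ satisfies $\E[t_L\,|\,K=k]=a_k$ for all $k$, then
$V(\va)=\Var(t_L)/\pf$.
\label{lem:var}
\end{lem}
\begin{IEEEproof}
The hypothesis says that $\bA^\T\vt=\va$. Put $\mu=\va^\T\vth=\E[t_L]$ and choose $\vv$
with $\bA\vv=\bPi(\vt-\mu\one)$. Summing the entries of this equation gives
$\one^\T\vv=0$. By (\ref{eq:JA}), $\bJ\vv=\pf(\va-\mu\one)$ and $\bJ\vth=\one$. Hence
$\bJ^{-1}\va=\mu\vth+\vv/\pf$, and so
$\pf V(\va)=\va^\T\vv=\vt^\T\bPi(\vt-\mu\one)=\Var(t_L)$.
\end{IEEEproof}

\section{The Sampling Methods}
\label{sec:methods}

We now evaluate $V(\va)$ for each method. Fix $\va$, let $\delta_1=0$ and
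$\delta_k=a_k-a_{k-1}$ for $k\ge2$, and put
\[
  \sigma^2=\Var(a_K),\qquad
  u(x)=\sum_{k=1}^W\theta_k\sum_{i=1}^k\delta_i^2\,x^{k-i}.
\]
The polynomial $u$ has nonnegative coefficients, and its constant term is
$u(0)=\sum_k\theta_k\delta_k^2$.

\subsection{Dual Sampling (DS)}

DS samples the first (SYN) packet of a flow with probability $\pf\in(0,1]$ and each
later packet with probability $\pp=1-\qp\in(0,1]$, all independently. If the SYN is
missed the flow is lost. Otherwise sequence numbers reveal the position of the last
sampled packet, and this is the reported size. FS is the case $\pp=1$.

This fits Section~\ref{ssec:var}, with $L$ the position of the last sampled non-SYN
packet, or $L=1$ if there is none. Thus $A_{1k}=\qp^{k-1}$, and $A_{jk}=\pp\qp^{k-j}$
for $2\le j\le k$.

\smallskip
\begin{lem}
For DS,
\begin{equation}
  V_{\DS}(\va)=\frac{1}{\pf}\Big(\sigma^2+\frac{\qp}{\pp}\,u(\qp)\Big).
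  \label{eq:VDS}
\end{equation}
\label{lem:ds}
\end{lem}
\begin{IEEEproof}
Set $t_1=a_1$ and $t_k=a_{k-1}+\delta_k/\pp$ for $k\ge2$. We show by induction that,
given $K=k$, the variable $t_L$ has mean $a_k$ and variance
\[
  w_k=\frac{\qp}{\pp}\sum_{i=1}^k\delta_i^2\,\qp^{k-i}.
\]
This is clear for $k=1$. For $k\ge2$, look at the last packet. With probability $\pp$
it is sampled, and $t_L=a_{k-1}+\delta_k/\pp$. Otherwise $L$ is distributed as for a
flow of size $k-1$, and $t_L$ has mean $a_{k-1}$ and variance $w_{k-1}$. The mixture of
these two cases has mean $a_{k-1}+\delta_k=a_k$ and variance
\[
  \qp w_{k-1}+\pp\qp(\delta_k/\pp)^2=w_k ,
\]
as claimed. The law of total variance now gives
$\Var(t_L)=\sigma^2+\sum_k\theta_kw_k$, and Lemma~\ref{lem:var} applies.
\end{IEEEproof}

\smallskip
The first term of (\ref{eq:VDS}) is the variance which remains when flows are seen
whole. The second is the price of missing the packets at the end of a flow.

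\subsection{Sample and Hold (SH)}

SH tests the packets of a flow in turn, each with success probability $s=1-r\in(0,1]$,
and keeps everything from the first success onward. Thus $b_{0k}=r^k$, and
$b_{jk}=s\,r^{k-j}$ for $1\le j\le k$. The next result is needed only in
Section~\ref{ssec:sh}.

\smallskip
\begin{prop}
SH has the same Fisher information as DS with $\pp=s$ and $\pf=1$. Hence
\begin{equation}
  V_{\SH}(\va)=\sigma^2+\frac{r}{s}\,u(r).
  \label{eq:VSH}
\end{equation}
\label{prop:sh}
\end{prop}
\begin{IEEEproof}
Take $\pp=s$ in $\bA$. The rows $j\ge2$ of $(b_{jk})$ are those of $\bA$, while rows
$0$ and $1$ are $r$ and $s$ times the first row of $\bA$. Scaling a row scales its term
in (\ref{eq:J}) by the same factor, and $r+s=1$.
\end{IEEEproof}

\section{Comparisons}
\label{sec:compare}

We first compare the members of the DS family with each other, which is our main
purpose, and then with SH.

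\subsection{Normalization}

Following \cite{TV11}, we equalize the \emph{effective sampling rate} (ESR), the
expected number of packets per flow which reach the flow table, divided by $D$. A flow
kept by DS contributes $1+\pp(D-1)$ packets on average, so an ESR of $p$ means that
\begin{equation}
  \pf=\frac{pD}{1+\pp(D-1)}.
  \label{eq:esr}
\end{equation}
We fix $0<p<1$, since at $p=1$ nothing is discarded. The values $\pp\in(0,1]$ for which
$\pf\le1$ then form an interval of positive length. Its right endpoint $\pp=1$ is FS,
for which $V_{\FS}(\va)=\sigma^2/p$.

\subsection{Variance Comparisons within DS}

We can now prove the theorem of Tune and Veitch.

\smallskip
\begin{thm}
Let $\pf$ be given by (\ref{eq:esr}). For each $2\le j\le W$,
$(\bJ_{\DS}^{-1})_{jj}$ is strictly decreasing in $\pp$. For $W\ge2$,
$(\bJ_{\DS}^{-1})_{11}$ is decreasing in $\pp$ (and then strictly) if and only if
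\begin{equation}
  \theta_2\ge\frac{D-1}{D}\,\theta_1(1-\theta_1),
  \label{eq:cond}
\end{equation}
which is always true when $W=2$. When $D=1$, $(\bJ_{\DS}^{-1})_{11}$ is constant.
\label{thm:main}
\end{thm}
\begin{IEEEproof}
By (\ref{eq:esr}), $pD/\pf=D-(D-1)\qp=D\pp+\qp$. Using the first form on the first term
of (\ref{eq:VDS}) and the second on the second gives
\begin{equation}
  V_{\DS}(\va)=\frac{\sigma^2}{p}+\frac{\qp\,g(\qp)}{pD},
  \label{eq:key}
\end{equation}
where
\[
  g(x)=\Big(D+\frac{x}{1-x}\Big)u(x)-(D-1)\sigma^2 .
\]
Let $\va$ be nonconstant. Then $u(0)>0$, so $g$ is continuous and strictly increasing
on $[0,1)$. If $g(0)\ge0$, then $x\,g(x)$ is strictly increasing too. If $g(0)<0$, then
$x\,g(x)$ is zero at $x=0$ and negative for small $x>0$. Therefore $V_{\DS}(\va)$
decreases in $\pp=1-\qp$ exactly when
\begin{equation}
  D\,u(0)\ge(D-1)\,\sigma^2 ,
  \label{eq:crit}
\end{equation}
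and then it does so strictly.

Now let $W\ge2$ and $\va=\ve_j$, so that $\sigma^2=\theta_j(1-\theta_j)$. For $j\ge2$
we have $u(0)\ge\theta_j\ge\sigma^2$, and (\ref{eq:crit}) holds. For $j=1$ we have
$u(0)=\theta_2$, and (\ref{eq:crit}) is (\ref{eq:cond}). It holds when $W=2$ because
$\theta_2=1-\theta_1$. Finally, $D=1$ forces $W=1$ and $\bJ=1$.
\end{IEEEproof}

\smallskip
One may also read $D=1$ as the boundary point $\vth=\ve_1$ with $W>1$. The bound
(\ref{eq:VDS}) extends continuously to that point, where $\sigma^2$ and $u$ vanish, and
so it is again constant.

Since $\va$ was specialized only at the last step, we have proved more.

\smallskip
\begin{cor}
Under (\ref{eq:esr}), the CRLB for $\va^\T\vth$ is nonincreasing in $\pp$ if
\begin{equation}
  (D-1)\Var(a_K)\le D\sum_{k=2}^W\theta_k(a_k-a_{k-1})^2 .
  \label{eq:poincare}
\end{equation}
Otherwise every $\pp<1$ close enough to $1$ gives a strictly smaller CRLB than FS.
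\label{cor:linear}
\end{cor}
\smallskip

In particular, $\bJ_{\DS}^{-1}$ is nonincreasing in the positive semidefinite order
exactly when (\ref{eq:poincare}) holds for all $\va$, which is a discrete Poincar\'e
inequality for $\vth$.

The criterion also explains why size one is exceptional. For $j\ge2$ the sequence
$\ve_j$ jumps up at $k=j$, and this jump alone pays for its variance. The sequence
$\ve_1$ only jumps down, at $k=2$, so everything depends on $\theta_2$. Sequences which
vary gradually can easily fail. For the mean flow size, $a_k=k$, the sum in
(\ref{eq:poincare}) is $1-\theta_1$, so FS is not the best member of DS whenever
$D\ge2$ and $\Var(K)>2$.

\subsection{Variance Comparisons with SH}
\label{ssec:sh}

Proposition~\ref{prop:sh} places SH on the edge $\pf=1$ of the DS parameter space,
though with its own ESR. This leads to the following comparison, proved in the
Appendix.

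\smallskip
\begin{thm}
Let $W\ge2$, and let FS, DS and SH all have ESR $p$, with $s$ the parameter of SH.
\begin{enumerate}
\item[(i)] $(\bJ^{-1}_{\FS})_{jj}\le(\bJ^{-1}_{\SH})_{jj}$ for $2\le j\le W$. The same
is true for $j=1$ if $\theta_2\ge\theta_1(1-\theta_1)$, in particular if $W=2$, and for
any fixed $\vth$ if $p$ is small enough.
\item[(ii)] If $s\le(pD-1)/(D-1)$, then every member of DS satisfies
$(\bJ^{-1}_{\DS})_{jj}\le(\bJ^{-1}_{\SH})_{jj}$ for $2\le j\le W$, and also for $j=1$
if (\ref{eq:cond}) holds.
\end{enumerate}
\label{thm:sh}
\end{thm}
\smallskip

Part (i) is \cite[Theorem~20]{TV11}. Part (ii) corresponds to
\cite[Theorem~21]{TV11}, which the arXiv version states without proof and with no
restriction at $j=1$. Some restriction is needed there. For $\vth=(0.4,0.01,0.59)$ and
$s=0.9$, SH keeps on average $0.9$, $1.89$ and $2.889$ packets from flows of sizes $1$,
$2$ and $3$. Then $D=2.19$, $pD=2.08341$ and $(pD-1)/(D-1)>0.91>s$. Yet
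$V_{\SH}(\ve_1)=0.24+0.069/9<0.248$, whereas DS with $\pp=1$ has
$V_{\DS}(\ve_1)=0.24/p>0.252$.

\section{Conclusions and Future Work}
\label{sec:conc}

We have derived the monotonicity theorem for Dual Sampling from the definition of
Fisher information in three short steps: the CRLB is a variance, that variance obeys a
one-packet recursion, and at a fixed packet budget its excess over flow sampling
factors as in (\ref{eq:key}). All flow sizes, and indeed all linear functions of the
distribution, are governed by the single inequality (\ref{eq:poincare}).

That inequality shows that the best member of DS depends on what is being estimated. It
would be useful to evaluate (\ref{eq:key}) on measured traffic for tail probabilities
and moments, and to extend the recursion to sampling probabilities which vary with the
position of a packet in its flow.

\appendix[Proof of Theorem~\ref{thm:sh}]

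\noindent (i) SH keeps each packet with probability at least $s$, so $s\le p$. If
$u(r)\ge\sigma^2$, then (\ref{eq:VSH}) gives
\[
  V_{\SH}(\va)\ge\sigma^2/s\ge\sigma^2/p=V_{\FS}(\va).
\]
Take $\va=\ve_j$. For $j\ge2$ we have $u(r)\ge u(0)\ge\theta_j\ge\sigma^2$. For $j=1$
we have $u(r)\ge u(0)=\theta_2$, which suffices if $\theta_2\ge\theta_1(1-\theta_1)$.
For arbitrary $\vth$, letting $p\to0$ forces $r\to1$, and so
$u(r)\to1-\theta_1>\sigma^2$.

\smallskip
\noindent (ii) Put $p_0=(pD-1)/(D-1)$, so that $0<s\le p_0<1$. By (\ref{eq:esr}) the
feasible values of $\pp$ form the interval $[p_0,1]$, and $\pf=1$ at $\pp=p_0$. For
$\va=\ve_j$ with $j$ as stated, Theorem~\ref{thm:main} bounds $V_{\DS}(\va)$ by its
value at $p_0$. Hence
\[
  V_{\DS}(\va)\le\sigma^2+\frac{1-p_0}{p_0}\,u(1-p_0)
  \le\sigma^2+\frac{r}{s}\,u(r)=V_{\SH}(\va),
\]
because $s\le p_0$ and $u$ is nonnegative and nondecreasing on $[0,1]$.

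\end{document}
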